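# A short proof of the structure theorem for profinite blocks with defect group $\mathbb Z_p^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eisele and MacQuarrie proved that a block of a profinite group with defect group $\mathbb Z_p^n$ is Morita equivalent to a twisted completed group algebra of $\mathbb Z_p^n\rtimes E$, where $E$ is a finite $p'$-group acting faithfully. We give a short direct proof from the definition of a defect group and textbook facts. We choose one idempotent $e$ and compute its corner algebra, using a lattice of rank prime to $p$. The determinant on this lattice produces the group, and the trace shows that $|E|$ is prime to $p$.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $\mathcal O$ be a complete discrete valuation ring of characteristic $0$ with residue field $k$. A bar denotes reduction to $k$. We write ${}^gx=gxg^{-1}$ and $\operatorname{Tr}_H^G(x)=\sum_{gH\in G/H}{}^gx$. Modules are pseudocompact.

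Suppose that a finite group $E$ acts on $A\cong\mathbb Z_p^n$, and that $\alpha$ is a normalised $2$-cocycle of $E$ with values in the $p'$-roots of unity of $\mathcal O$. The twisted completed group algebra is
$$\mathcal O_\alpha[[A\rtimes E]]=\bigoplus_{x\in E}\mathcal O[[A]]\,u_x,\qquad u_xa={}^xa\,u_x,\qquad u_xu_y=\alpha(x,y)u_{xy}.$$
As usual, classes of such cocycles are identified with elements of $H^2(E,k^\times)$.

Let $B=\mathcal O[[G]]b$ be a block of a profinite group $G$. A *defect group* of $B$ is a closed subgroup $D$ that is minimal subject to $b$ being a relative trace from every open subgroup containing $D$ (see [FM1], [EM]). Whether this definition is made over $\mathcal O$ or over $k$, it implies
$$\bar b\in\operatorname{Tr}_H^G\big(k[[G]]^H\big)\quad\text{for every open subgroup }H\supseteq D.\tag{T}$$
We use no other property of defect groups.

**Theorem 1.** *Let $B=\mathcal O[[G]]b$ be a block of a profinite group $G$. Suppose that (T) holds for a closed subgroup $D\cong\mathbb Z_p^n$, for instance that $B$ has defect group $\mathbb Z_p^n$. Then there are a finite $p'$-group $E$ acting faithfully on $\mathbb Z_p^n$, a class $\alpha\in H^2(E,k^\times)$, an integer $r\ge1$, and an isomorphism of pseudocompact $\mathcal O$-algebras*
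$$B\cong \operatorname{Mat}_r\big(\mathcal O_\alpha[[\mathbb Z_p^n\rtimes E]]\big).$$
*In particular, $B$ is Morita equivalent to $\mathcal O_\alpha[[\mathbb Z_p^n\rtimes E]]$.*

### Previous work

Franquiz Flores and MacQuarrie [FM2] treated $n=1$ over $k$. Eisele, Franquiz Flores and MacQuarrie [EFM] treated nilpotent blocks with finitely generated defect group. The Morita equivalence in Theorem 1, for unramified $\mathcal O$, is the main theorem of Eisele and MacQuarrie [EM, Theorem 1.2]. Theirs is the only previous proof known to us.

That proof first passes to a virtually pro-$p$ group by a theorem of Reid [Re]. It then develops profinite versions of four results of finite block theory, each relying on its finite counterpart:

- the Fong reduction;
- the theorem on defect groups of covered blocks;
- the Fong–Reynolds reduction;
- the structure theorem for normal defect groups, whose proof also uses Brauer's first main theorem.

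These are combined in an induction on $|G:O_p(G)O_{p'}(Z(G))|$. The induction replaces $G$ by subgroups and by central extensions of quotients, and the defect group must be followed through every replacement.

### What is new

The contribution is the proof. It uses none of the results just listed and no induction, and it never determines the defect group of a second block. After factoring out one pro-$p'$ subgroup, we work inside a single algebra.

We compute a corner $e\mathcal O[[G]]e$ of the *whole* group algebra (Step 3). Two short arguments then replace the reduction theory. The corner lies in one block because $\mathcal O[[\mathbb Z_p^n]]$ is a domain (Step 4), and $p\nmid|E|$ follows from one trace computation (Step 5). As by-products, $\mathcal O$ may be ramified, $D$ need not be minimal, and we obtain a matrix algebra.

Some ingredients are borrowed. Factoring out a pro-$p'$ subgroup, and the transfer map in Step 2, come from [EM, Theorem 3.2 and Lemma 4.1]. Step 1 includes a proof of the known fact that $D$ is open in a Sylow subgroup [FM1]. Normalising a cocycle by determinants is classical and is also used in [EM]; compare Gagola's extension theorem [Ga]. Woods [Wo] uses idempotents attached to a finite normal subgroup in a related way, to describe prime quotients of Iwasawa algebras.

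An appendix, not needed for Theorem 1, gives a short proof of the finiteness theorem [EM, Theorem 1.1].

### Standard facts

Besides Higman's criterion, Clifford's theorem and Hensel's lemma, we use the following.

**(F1)** A $p'$-automorphism of a finite $p$-group $P$ that is trivial on $P/\Phi(P)$ is trivial. A finite group whose Sylow $p$-subgroup is central in its normaliser has a normal $p$-complement. Both results are Burnside's [Is, Chapters 3 and 5].

**(F2)** If $V$ is a central subgroup of finite index in a group $C$, then $x\mapsto x^{|C:V|}$ is a homomorphism $C\to V$, namely the transfer [Is, Theorem 5.6].

**(F3)** Let $N$ be a finite group. A block of $\mathcal ON$ with a simple projective $kN$-module is isomorphic to $\operatorname{Mat}_d(\mathcal O)$, where $d$ and $|N|$ have the same $p$-part [Li, §6.6].

**(F4)** In a profinite group, an open normal pro-$p$ subgroup of index prime to $p$ has a complement (Schur–Zassenhaus, [RZ, Theorem 2.3.15]).

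## 2. Proof of Theorem 1

### Step 1. We may assume that $D$ is open

The Frattini subgroup $\Phi(D)$ is open in $D$. Choose an open normal subgroup $U$ of $G$ so small that $U\cap D\le\Phi(D)$ and the map $\pi:k[[G]]\to k[G/U]$ does not kill $\bar b$.

Let $W\le U$ be any open normal subgroup of $G$. By (T) we can write $\bar b=\operatorname{Tr}_{DW}^G(z)$. Since $U$ acts trivially on $k[G/U]$,
$$0\ne\pi(\bar b)=|DU:DW|\cdot\operatorname{Tr}_{DU}^G(\pi(z)).$$
So $P=DW/W$ is a Sylow $p$-subgroup of the finite group $H=DU/W$. Moreover,
$$P\cap (U/W)=(D\cap U)W/W\le\Phi(P).\tag{1}$$

As $D$ is abelian, $N_H(P)/C_H(P)$ is a $p'$-group and $[P,N_H(P)]\le P\cap(U/W)$. By (1) and (F1), $N_H(P)$ centralises $P$, and so $H$ has a normal $p$-complement $K_W$.

This complement equals $O_{p'}(U/W)$, so it is normal in $G/W$. Thus $K=\varprojlim_W K_W$ is a closed normal pro-$p'$ subgroup of $G$, with $K\le U$ and $DK=DU$.

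The idempotents $|K_W|^{-1}\sum_{x\in K_W}x$ define a central idempotent $\varepsilon\in\mathcal O[[G]]$. The natural map $\mathcal O[[G]]\to\mathcal O[[G/K]]$ kills $1-\varepsilon$ and restricts to an isomorphism $\mathcal O[[G]]\varepsilon\cong\mathcal O[[G/K]]$. It does not kill $b$, because $K\le U$. It therefore identifies $B$ with a block of $G/K$. Projecting (T) gives (T) for the open subgroup $DK/K\cong D$. We replace $G$ by $G/K$.

### Step 2. An idempotent and a lattice

Put $\Lambda=\mathcal O[[G]]$. Let $V\cong\mathbb Z_p^n$ be the normal core of the open subgroup $D$, and let $C=C_G(V)$. Then $D\le C\trianglelefteq G$.

Let $N\trianglelefteq G$ be the kernel of the continuous homomorphism $C\to V$ in (F2). Its image contains $V^{|C:V|}$, so $C/N\cong\mathbb Z_p^n$. As $D$ is torsion-free, $N\cap D=1$. Hence $N$ is finite and acts freely on $G/D$.

Apply (T) with $H=D$ and group the terms into $N$-orbits. This gives $\bar b=\operatorname{Tr}_1^N(y)$ for some $y\in k[[G]]$. Let $L$ be a simple $B$-module; it is a finite-dimensional $k$-space. Its restriction to $kN$ is projective by Higman's criterion and semisimple by Clifford's theorem. Choose a block idempotent $c$ of $\mathcal ON$ with $cL\ne0$. By (F3),
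$$\mathcal ONc\cong\operatorname{Mat}_d(\mathcal O),\qquad d_p=|N|_p.$$

Let $e\in\mathcal ONc$ be a diagonal matrix unit. Then $e\mathcal ONe=\mathcal Oe$. Also $eL\neq0$, so $eb\ne0$. Let $T\supseteq NV$ be the stabiliser of $c$ in $G$, and put
$$E=T/(T\cap C).$$
For $t\in T$, the primitive idempotents $e$ and ${}^te$ of the matrix algebra $\mathcal ONc$ are conjugate. So we can choose
$$\hat t\in(\mathcal ON)^\times t\quad\text{commuting with }e.\tag{2}$$

Let $S\supseteq D$ be a Sylow $p$-subgroup of $G$, and let $M=\mathcal O[G/S]$. The group $N$ has $|G:NS|$ orbits on $G/S$, and each point stabiliser $S_0$ is a Sylow $p$-subgroup of $N$. The right module $e\mathcal ON$ is projective of $\mathcal O$-rank $d$, hence free over $\mathcal OS_0$. So $e\mathcal O[N/S_0]=e\mathcal ON\otimes_{\mathcal OS_0}\mathcal O$ has rank $d/|N|_p$. Therefore
$$m:=\operatorname{rank}_{\mathcal O}(eM)=|G:NS|\cdot\frac d{|N|_p}\quad\text{is prime to }p.\tag{3}$$

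### Step 3. The determinant identifies $e\Lambda e$

For $g\in G$ put $\Lambda_g=e(\mathcal ONg)e$, so that $\Lambda_g\Lambda_h\subseteq\Lambda_{gh}$.

If $g\notin T$, then $e$ and ${}^ge$ lie in different blocks of $\mathcal ON$, so $\Lambda_g=0$. If $t\in T$, then (2) gives
$$\Lambda_t=(e\mathcal ONe)\hat t=\mathcal O\,e\hat t.$$
The generator $e\hat t$ is a unit of $e\Lambda e$, with inverse $e\hat t^{-1}\in\Lambda_{t^{-1}}$.

The ring $R=\mathcal O[[V]]$ commutes with $\mathcal ON$. Since $N\cap V=1$, we have $\Lambda=\bigoplus_{g\in G/NV}R\otimes_{\mathcal O}\mathcal ONg$, a finite sum over coset representatives. Hence
$$e\Lambda e=\bigoplus_{t\in T/NV}R\otimes_{\mathcal O}\Lambda_t.\tag{4}$$

The algebra $e\Lambda e$ acts on $eM$. Define
$$X=\Big\{u\in\bigcup_{t\in T}\Lambda_t\ :\ \det(u\mid eM)=1\Big\}.$$
By (3) and Hensel's lemma, every unit of $\mathcal O$ has exactly $m$ distinct $m$-th roots. So each line $\Lambda_t$ contains exactly $m$ elements of $X$, and each of them generates that line. Thus $X$ is a group of units of $e\Lambda e$, and there is a central extension
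$$1\longrightarrow\mu\longrightarrow X\longrightarrow T/N\longrightarrow1,\qquad\mu=\{\zeta e:\zeta\in\mathcal O,\ \zeta^m=1\}.$$
Since $V$ acts trivially on $M$, the compact group $Ve\cong V$ is a subgroup of finite index in $X$. So $X$ is profinite in the topology induced from $\Lambda$.

Let $Y\trianglelefteq X$ be the preimage of $(T\cap C)/N$, so that $X/Y=E$. The group $(T\cap C)/N$ is open in $C/N$, hence isomorphic to $\mathbb Z_p^n$. Thus $Y$ is nilpotent, and so is the product of its Sylow subgroups. As $p\nmid m$, this gives
$$Y=\mu\times A,\qquad A\cong\mathbb Z_p^n,\qquad Ve\le A\trianglelefteq X.$$
An element of $X\cap\Lambda_t$ acts on $Ve$ as $t$ acts on $V$. Hence $E$ acts faithfully on $A$.

The inclusion of $A$ extends to a continuous algebra homomorphism $\mathcal O[[A]]\to e\Lambda e$. Let $(u_x)_{x\in E}$ be any transversal of $Y$ in $X$ with $u_1=e$. Then
$$e\Lambda e\ \text{ is a free left }\mathcal O[[A]]\text{-module with basis }(u_x)_{x\in E}.\tag{5}$$
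Indeed, a transversal $(a_i)$ of $Ve$ in $A$ is an $R$-basis of $\mathcal O[[A]]$. The products $a_iu_x$ map bijectively onto $T/NV$, so by (4) they form an $R$-basis of $e\Lambda e$.

### Step 4. $B$ is a matrix algebra over $e\Lambda e$

Write $eb=\sum_x\beta_xu_x$ with $\beta_x\in\mathcal O[[A]]$. Since $eb$ commutes with $A$, (5) gives
$$(a-{}^xa)\,\beta_x=0\qquad(a\in A,\ x\in E).$$
The ring $\mathcal O[[A]]$ is a power series ring in $n$ variables over $\mathcal O$, hence a domain. As $E$ acts faithfully, $\beta_x=0$ for $x\ne1$. So $eb$ is a nonzero idempotent of this domain, and therefore
$$eb=e.\tag{6}$$

It follows that $c\in B$. The sum of the distinct $G$-conjugates of $c$ is then a nonzero central idempotent of $B$, so it equals $b$. Thus $b$ is a sum of $r=d\,|G:T|$ orthogonal idempotents, each conjugate to $e$ by a unit of $\Lambda$. The resulting matrix units give
$$B\cong\operatorname{Mat}_r(e\Lambda e).\tag{7}$$

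### Step 5. The trace shows that $p\nmid|E|$

Since $D\le C$, (T) gives $\bar b=\operatorname{Tr}_C^G(z)$ with $z\in k[[G]]^C$. Taking traces on $\bar M$ and using (6), we obtain in $k$
$$m=\operatorname{tr}(\bar e)=\operatorname{tr}(\bar e\bar b)=\sum_{gC\in G/C}\operatorname{tr}(\bar e\cdot{}^gz).$$
Every ${}^gz$ commutes with $N$, because $N\le C\trianglelefteq G$. By (2), conjugation by $\hat t$ therefore sends $\bar e\cdot{}^gz$ to $\bar e\cdot{}^{tg}z$, for each $t\in T$. So the summands are constant on the $T$-orbits in $G/C$. All these orbits have size $|E|$. Since $m\ne0$ in $k$, we conclude that $p\nmid|E|$.

### Conclusion

The index $|X:A|=m|E|$ is prime to $p$, so $A$ has a finite complement $F$ in $X$ by (F4). The group $F$ maps onto $E$. The kernel $F\cap Y$ lies in $\mu$, which is the torsion subgroup of $Y$.

Choose the transversal $(u_x)$ inside $F$. Then $u_xu_y=\alpha(x,y)u_{xy}$ for a $2$-cocycle $\alpha$ with values in the $m$-th roots of unity. Now (5) says that
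$$e\Lambda e\cong\mathcal O_\alpha[[A\rtimes E]].$$
This isomorphism is a homeomorphism, being an isomorphism of free $R$-modules of finite rank. Together with (7), this proves Theorem 1. $\square$

As in [EM], Donovan's conjecture for $\mathbb Z_p^n$ follows.

**Corollary 2.** *For fixed $\mathcal O$ and $n$, the blocks of profinite groups with defect group $\mathbb Z_p^n$ form finitely many Morita equivalence classes.*

*Proof.* The kernel of $\mathrm{GL}_n(\mathbb Z_p)\to\mathrm{GL}_n(\mathbb F_p)$ is pro-$p$, so $E$ embeds in $\mathrm{GL}_n(\mathbb F_p)$. A $\mathbb Z_pE$-lattice is projective, hence determined by its reduction modulo $p$. So there are finitely many possibilities for $E$ and its action. Finally, $H^2(E,k^\times)$ is finite. $\square$

## Appendix. The finiteness theorem

**Theorem 3** ([EM, Theorem 1.1]). *Let $B=\mathcal O[[G]]b$ be a block with defect group $D$.*

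1. *$B$ is isomorphic to a block of a virtually pro-$p$ group if and only if it has finitely many simple modules.*
2. *If $D$ is a finitely generated pro-$p$ group, then $B$ has finitely many simple modules. The basic algebra of $\bar B$ is then $k[[Q]]/I$, with $Q$ a finite quiver and $I\subseteq J^2(k[[Q]])$ a closed ideal.*
3. *If $D$ is finitely presented, then $I$ is finitely generated as a closed ideal.*

*Proof.* An open normal pro-$p$ subgroup acts trivially on simple modules, which gives one direction of part 1. For the other, let $G_1$ be the image of $G$ in $B^\times$, as in [EM]. The projection $\mathcal O[[G]]\to B$ factors through $\mathcal O[[G_1]]$, so $B$ is a block of $G_1$. The subgroup $G_0\le G_1$ acting trivially on the finitely many simple $B$-modules is open. On each quotient of $B$ by an open ideal, $G_0$ acts through a finite group that is trivial on composition factors, hence through a $p$-group. So $G_0$ is pro-$p$.

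Now let $D$ be finitely generated. Step 1 used commutativity only to obtain a normal $p$-complement from (1). Tate's theorem gives this in general: a normal subgroup of a finite group that meets a Sylow $p$-subgroup $P$ inside $\Phi(P)$ has a normal $p$-complement [Hu, IV.4.7]. (Compare [Re].) So we may assume that $G$ has an open normal subgroup $V\le D$. Then $B$ has finitely many simple modules. The group $V$ is finitely generated, and it is finitely presented if $D$ is.

Say that a module $L$ is $FP_j$ if there is an exact sequence $P_j\to\dots\to P_0\to L\to0$ with all $P_i$ finitely generated projective. We need one observation.

$(*)$ *Let $\Gamma=k[[Q]]/I$, with $Q$ finite and $I$ a closed ideal contained in $J=J(k[[Q]])$. Then $\Gamma/J(\Gamma)$ is $FP_1$. It is $FP_2$ if and only if $I$ is finitely generated as a closed ideal.*

To see this, use the exact sequence of left $\Gamma$-modules (compare [Bo], [EM])
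$$0\to I/IJ\to J/IJ\to\Gamma\to\Gamma/J(\Gamma)\to0.$$
The module $J/IJ$ is finitely generated projective, since $J=\bigoplus_a k[[Q]]a$, with $a$ running over the arrows. This gives $FP_1$. By Schanuel's lemma, $FP_2$ holds exactly when $I/IJ$ is finitely generated. Finitely many generators of $I$, multiplied on the right by the vertex idempotents, generate $I/IJ$. Conversely, let $I_0$ be the closed ideal generated by lifts of generators of $I/IJ$. Then $I=I_0+IJ=I_0+IJ^2=\cdots$, so $I=I_0$. This proves $(*)$.

Put $j=1$ in part 2 and $j=2$ in part 3. By the Magnus isomorphism, a presentation of $V$ with $s$ generators expresses $k[[V]]$ as $k\langle\!\langle x_1,\dots,x_s\rangle\!\rangle$ modulo a closed ideal with one generator for each relator. By $(*)$, the trivial $k[[V]]$-module is $FP_j$. By the horseshoe lemma, so is every finite-dimensional $k[[V]]$-module. Since $k[[G]]$ is free of finite rank over $k[[V]]$, Schanuel's lemma gives the same for finite-dimensional $k[[G]]$-modules.

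Let $\Gamma$ be the basic algebra of $\bar B$. Multiplying by $\bar b$ and applying the Morita equivalence shows that $\Gamma/J(\Gamma)$ is $FP_j$. In particular $J(\Gamma)$ is finitely generated, so $\Gamma/J^2(\Gamma)$ is finite-dimensional. A basic pseudocompact $k$-algebra with this property is of the form $k[[Q]]/I$, with $Q$ finite and $I\subseteq J^2$ closed [KV, §6]. This proves part 2, and $(*)$ gives part 3. $\square$
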